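\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Maximal monodromy of the spectrum of the quantum KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
The quantum KdV Hamiltonians $I_1,I_3,I_5,\ldots$ are commuting operators on the Virasoro Verma module with central charge $c$ and highest weight $\Delta$. Their eigenvalues at level $N$ are algebraic functions of $c$ and $\Delta$, indexed by the $p(N)$ partitions of $N$. We prove that, for every $N$ and all but finitely many $c$, the $p(N)$ eigenvalues of $I_3$ are distinct branches of a single algebraic function of $\Delta$, and that the monodromy group of this function is the full symmetric group $S_{p(N)}$. The same holds for each higher Hamiltonian, and the monodromy groups of different levels are independent. As an application, for generic $c$ and $\Delta$ the operator $I_3$ alone has simple spectrum on each level, its eigenvalues cannot be expressed in radicals from level $4$ on, and the only linear relations among them are given by traces.
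\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

\subsection{Quantum KdV hierarchy}
The \emph{Virasoro algebra} with central charge $c$ has generators $L_n$, $n\in\Z$, and relations
\[
[L_m,L_n]=(m-n)L_{m+n}+\frac{c}{12}(m^3-m)\delta_{m+n,0}.
\]
A completion of its enveloping algebra contains a sequence of commuting elements $I_1,I_3,I_5,\ldots$, the \emph{quantum KdV Hamiltonians}. The first two are
\begin{equation}\label{eq:I3}
I_1=L_0-\frac{c}{24},\qquad
I_3=2\sum_{n\ge1}L_{-n}L_n+L_0^2-\frac{c+2}{12}L_0+\frac{c(5c+22)}{2880}.
\end{equation}
They go back to Sasaki and Yamanaka \cite{SY} and to Eguchi and Yang \cite{EY}. Feigin and Frenkel \cite{FF} proved the existence of the whole sequence. The problem of diagonalizing these operators is the starting point of the work of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ1} on the integrable structure of conformal field theory.

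\subsection{The spectrum on Verma modules}
Consider the Verma module with highest weight $\Delta$. Its \emph{level} $N$ is the eigenspace of $L_0$ with eigenvalue $\Delta+N$. The dimension of this space is the cardinality $p(N)$ of the set $\Y_N$ of partitions of $N$. The Hamiltonians preserve each level, and we denote by
\[
\chi_{k,N}(x)\in\C(c)[\Delta,x]
\]
the characteristic polynomial of $I_{2k-1}$ on level $N$. For instance, the eigenvalues of $\sum_{n\ge1}L_{-n}L_n$ on level $2$ are
\[
4\Delta+\frac c4+1\pm\frac14\sqrt{288\Delta+(c-4)^2},
\]
and they are exchanged by a loop in the $\Delta$-plane.

Bender and Wu \cite{BW} discovered that the energy levels of the quartic oscillator of a given parity are analytic continuations of one another in the coupling constant. This was proved by Eremenko and Gabrielov \cite{EG}. Dorey and Tateo \cite{DT} used the same principle to reach excited states of integrable field theories. The question studied here is whether it holds for the quantum KdV hierarchy at every level and, if so, which permutations of the states are produced by analytic continuation.

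The closest earlier work that we know of describes the spectrum at special values of the parameters or asymptotically. At $c=-2$ the hierarchy is solved by free fermions, by Di Francesco, Mathieu and S\'en\'echal \cite{DMS}. Dymarsky, Kakkar, Pavlenko and Sugishita \cite{DKPS} computed the first terms of the expansion at large $c$, and Maloney, Ng, Ross and Tsiares \cite{MNRT} studied the distribution of the eigenvalues at high level. Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ2} proposed to parametrize the states of level $N$ by certain ``monster potentials'', whose behavior at large $\Delta$ was analyzed by Conti and Masoero \cite{CM}. We know of no earlier proof that $\chi_{2,N}$ is irreducible for all $N$, and of no determination of its Galois group.

\subsection{Main results}
We prove that the monodromy is as large as possible.

\medskip

\noindent\textbf{Theorem A.} \emph{Let $N\ge2$. For every $c\in\C$ outside a finite set of algebraic numbers depending on $N$, the characteristic polynomial of $I_3$ on level $N$ is irreducible over $\C(\Delta)$, and its Galois group is $S_{p(N)}$.}

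\medskip

In particular, if $c$ is transcendental, then the conclusion holds at all levels at once. Theorem~A is a special case of the following statement. Define the \emph{momentum} $P$ by
\begin{equation}\label{eq:P}
P^2=2\Delta+\frac{1-c}{12}.
\end{equation}

\medskip

\noindent\textbf{Theorem B.} \emph{Let $k\ge2$ and $M\ge2$. For all but finitely many $c\in\C$, the polynomial $\chi_{k,2}\chi_{k,3}\cdots\chi_{k,M}$ has distinct roots, and its Galois group over $\C(P)$, and hence over $\C(\Delta)$, is
\[
S_{p(2)}\times S_{p(3)}\times\cdots\times S_{p(M)}.
\]
For $k=2$, all the exceptional values of $c$ are algebraic numbers.}

\medskip

\noindent\textbf{Remark.} Exceptional values do exist: at $c=-2$ all the eigenvalues of $I_3$ are polynomials in $P$. We do not determine the exceptional set; see Section~\ref{se:further}.

\medskip

The proof takes place near the exceptional value $c=-2$ and has three steps.
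\begin{enumerate}
\item At $c=-2$ the joint spectrum is a union of rational curves indexed by partitions. They cross at half-integer values of $P$, where pairs of fermions with opposite momenta can be moved without changing any eigenvalue. When only one pair can move, we compute how the crossing opens up as $c$ leaves $-2$. The answer is governed by the one-pair case of Richardson's pairing Hamiltonian \cite{Ri}.
\item By a descending induction on $\lambda_1+\lambda_2$, we show that the local monodromy groups at these crossings generate a primitive permutation group of $\Y_N$. This does not require knowing how the crossings with several pairs open up.
\item One of the local groups moves only the partitions with at most two rows. An $\ell$-adic estimate shows that it contains a transposition, and Jordan's theorem finishes the proof.
\end{enumerate}

\subsection{Application to simplicity and independence of the eigenvalues}
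The joint spectrum of the whole hierarchy is generically simple, as one sees at $c=-2$. This specialization does not settle the same question for $I_3$ alone. Indeed, at $c=-2$ the number of distinct eigenvalues of $I_3$ on level $N$ is bounded by a polynomial in $N$, while $p(N)$ grows faster than any polynomial. Theorem~B gives the following.

\medskip

\noindent\textbf{Theorem C.} \emph{Let $c,\Delta\in\C$ be algebraically independent over $\Q$. Denote by $E_\lambda$, $\lambda\in\Y_N$, the eigenvalues of $I_3$ on level $N$, listed with multiplicity.
\begin{enumerate}
\item The eigenvalues on each level are pairwise distinct. Consequently, every operator on that level which commutes with $I_3$ is a polynomial in $I_3$.
\item For $N\ge4$, no eigenvalue on level $N$ is expressible in radicals over $\Q(c,\Delta)$.
\item If a finite sum $\sum_\lambda a_\lambda E_\lambda$ with $a_\lambda\in\Q(c,\Delta)$ lies in $\Q(c,\Delta)$, then $a_\lambda$ depends only on $|\lambda|$.
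\end{enumerate}}

\subsection{Plan of the paper}
Section~\ref{se:prelim} recalls the fermionic realization of the hierarchy and describes its limit at $c=-2$. The crossings are classified in Section~\ref{se:resonances}, and their local monodromy is studied in Section~\ref{se:local}. Section~\ref{se:primitive} is devoted to primitivity. Theorems~A and~B are proved in Section~\ref{se:thm-B}, and Theorem~C in Section~\ref{se:thm-C}. Section~\ref{se:further} discusses the exceptional central charges.

\section{Quantum KdV Hamiltonians and free fermions}\label{se:prelim}

\subsection{Local integrals of motion}
If $\cV$ is a vertex algebra with translation operator $\partial$, then $\cV/\partial\cV$ is a Lie algebra with bracket $[a,b]=a_{(0)}b$. It acts on $\cV$-modules by the constant Fourier coefficients of the fields on the cylinder. We use the following theorem, in the normalization of \cite{BLZ1}.

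\begin{thm}[Feigin--Frenkel, \cite{FF}]\label{th:FF}
For each $k\ge1$, the universal Virasoro vertex algebra over $\C(c)$ contains a vector $v_k$ of conformal weight $2k$, equal to $L_{-2}^k|0\rangle$ plus a linear combination of PBW monomials with fewer than $k$ factors, such that the classes of $v_1,v_2,\ldots$ modulo $\partial$ commute pairwise.
\end{thm}

The Hamiltonian $I_{2k-1}$ is the operator defined by the class of $v_k$. One can take $v_2=L_{-2}^2|0\rangle$, which gives \eqref{eq:I3}.

\subsection{Notation}
A partition $\lambda$ is identified with the set of its \emph{occupied positions}
\[
x_i=\lambda_i-i+\tfrac12,\qquad i\ge1.
\]
The other elements of $\Z+\frac12$ are called \emph{empty}. Let $\cF$ be the space with the basis of semi-infinite wedges $|\lambda\rangle=e_{x_1}\wedge e_{x_2}\wedge\cdots$, and let $\cF_N$ be the span of the $|\lambda\rangle$ with $\lambda\in\Y_N$. For a box $b$ in row $i$ and column $j$, write $\operatorname{ct}(b)=j-i$. Put
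\begin{align*}
p_j(\lambda;P)&=\sum_{i\ge1}\Bigl((P+x_i)^j-(P-i+\tfrac12)^j\Bigr)\\
&=\sum_{b\in\lambda}\Bigl((P+\operatorname{ct}(b)+\tfrac12)^j-(P+\operatorname{ct}(b)-\tfrac12)^j\Bigr).
\end{align*}
In particular,
\begin{equation}\label{eq:p123}
p_1=|\lambda|,\qquad p_2=2\sum_{b\in\lambda}(P+\operatorname{ct}(b)),\qquad
p_3=3\sum_{b\in\lambda}(P+\operatorname{ct}(b))^2+\frac{|\lambda|}4 .
\end{equation}

\subsection{The fermionic realization}
We recall the boson--fermion correspondence; see \cite{KR}. Let $\psi,\psi^*$ be free fermions with $\psi(u)\psi^*(u')\sim(u-u')^{-1}$. As a vector space, their vertex superalgebra is the exterior algebra on the symbols $\partial^j\psi,\partial^j\psi^*$, $j\ge0$. From now on $\cV$ denotes its charge zero part. This is also the Heisenberg vertex algebra generated by $J={:}\psi\psi^*{:}$.

For every $P\in\C$, the algebra $\cV$ acts on $\cF$ through the cylinder fields
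\[
\psi(u)=\sum_x(e_x\wedge)\,e^{(x+P)u},\qquad \psi^*(u)=\sum_x\iota_x\,e^{-(x+P)u},
\]
where $\iota_x$ is the contraction. All the resulting matrices are polynomial in $P$. We have $J(u)=\sum_n\alpha_ne^{-nu}$, where $\alpha_0=P$ and, for $n\ne0$, the operator $\alpha_n$ is the derivation $e_x\mapsto e_{x-n}$. The class of
\[
q_j={:}\partial^j\psi\,\psi^*{:}
\]
acts on $|\lambda\rangle$ by $p_j(\lambda;P)$ plus a polynomial in $P$ that does not depend on $\lambda$.

For $\gamma\in\C$, the field $T=\frac12{:}J^2{:}-\gamma\,\partial J$ generates a Virasoro algebra with $c=1-12\gamma^2$. Its modes are
\begin{equation}\label{eq:Ln}
L_n=T_n+\gamma n\alpha_n-\frac{\gamma^2}{2}\delta_{n,0},\qquad
T_n=\frac12\sum_m{:}\alpha_m\alpha_{n-m}{:}.
\end{equation}
The vacuum has weight $\Delta=(P^2-\gamma^2)/2$, in agreement with \eqref{eq:P}. For generic $(P,\gamma)$ the module $\cF$ is the Verma module. Hence $\chi_{k,N}$ is the characteristic polynomial of $I_{2k-1}$ on $\cF_N$. We work near $\gamma=\frac12$, with the local coordinate
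\[
\kappa=\frac14-\gamma^2=\frac{c+2}{12}.
\]

\subsection{The limit at $c=-2$}
The free fermion solution at $c=-2$ is due to \cite{DMS}. We need to know that it is the limit of the generic hierarchy.

\begin{prop}\label{pr:limit}
For each $k\ge1$, one can multiply $I_{2k-1}$ by a nonzero rational function of $\gamma$ so that the resulting operator $\widehat I_k(P,\kappa)$ is holomorphic near $\kappa=0$ and satisfies
\[
\widehat I_k(P,0)|\lambda\rangle=\bigl(p_{2k-1}(\lambda;P)+f_k(P)\bigr)|\lambda\rangle,
\]
where $f_k$ does not depend on $\lambda$. For $k=2$ the multiplier is regular and nonzero at $\kappa=0$.
\end{prop}

\begin{proof}
Grade $\cV$ so that $\psi,\psi^*$ have weight $\frac12$ and $\partial$ has weight $1$. The image $\bar v_k$ of $v_k$ in $\cV/\partial\cV$ has weight $2k$ and depends rationally on $\gamma$. In the Heisenberg basis, the coefficient of $\alpha_{-1}^{2k}|0\rangle$ in the image of $v_k$ is $2^{-k}$. This monomial does not occur in any element of $\partial\cV$, so $\bar v_k\ne0$ wherever it is defined.

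At $\gamma=\frac12$ we have $T=-{:}\psi\,\partial\psi^*{:}$. The quartic term of ${:}T^2{:}$ then vanishes, since $\psi^2=0$. The bilinear elements of weight $j+1$ are spanned by $q_j$ modulo $\partial$. So $\bar v_2$ specializes to a nonzero multiple of $q_3$.

Multiply $\bar v_k$ by a power of $\gamma-\frac12$ to make it regular and nonzero at $\gamma=\frac12$. Its value there commutes with $q_3$. It remains to show that every element of weight $2k$ commuting with $q_3$ is bilinear, and hence a multiple of $q_{2k-1}$.

The part of $\cV$ of degree $r$ in $\psi$ and in $\psi^*$ is the space of polynomials in $y_1,\ldots,y_r,z_1,\ldots,z_r$ that are skew-symmetric in each group of variables. The operator $\partial$ acts as multiplication by $\sum y_i+\sum z_i$. So the corresponding part of $\cV/\partial\cV$ embeds into the domain
\[
\C[y,z]\big/\bigl(\textstyle\sum y_i+\sum z_i\bigr).
\]
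The operator $(q_3)_{(0)}$ is the derivation $\psi\mapsto\partial^3\psi$, $\psi^*\mapsto\partial^3\psi^*$, that is, multiplication by $\sum y_i^3+\sum z_i^3$. For $r\ge2$ this is a nonzero element of the domain, so the multiplication is injective.
\end{proof}

\subsection{The first nontrivial Hamiltonian}
Put
\[
H=\sum_{n\ge1}L_{-n}L_n,\qquad K=\sum_{n\ge1}n^2\alpha_{-n}\alpha_n .
\]
By \eqref{eq:I3}, the operator $I_3-2H$ is a scalar on $\cF_N$.

\begin{lemma}\label{le:H}
On $\cF_N$ we have $H(P,\kappa)=H(P,0)+\kappa K$. Moreover:
\begin{enumerate}
\item $H(P,0)|\lambda\rangle=\bigl(a\,p_3(\lambda;P)+g_N(P)\bigr)|\lambda\rangle$, where $a\ne0$ is a constant and the polynomial $g_N$ does not depend on $\lambda\in\Y_N$.
\item The diagonal entry of $K$ at $|\lambda\rangle$ is $N^2+\sum_{b\in\lambda}\operatorname{ct}(b)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Ln},
\[
H=\sum_{n\ge1}T_{-n}T_n+\gamma\sum_{n\ge1}n\,(T_{-n}\alpha_n-\alpha_{-n}T_n)-\gamma^2K .
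\]
The middle sum equals $\frac12\sum_{l+m+n=0}n\,{:}\alpha_l\alpha_m\alpha_n{:}$, which vanishes after symmetrization in $l,m,n$. This gives the dependence on $\kappa$. Assertion (1) is the case $k=2$ of Proposition~\ref{pr:limit}.

The diagonal entry of $\alpha_{-n}\alpha_n$ counts the occupied positions $x$ such that $x-n$ is empty. This is the number of hooks of length $n$ in $\lambda$. So the diagonal entry of $K$ is the sum of the squares of the hook lengths, which equals $N^2+\sum_b\operatorname{ct}(b)^2$ by \cite[Chapter~I, \S1, Example~5]{Mac}.
\end{proof}

\section{Resonances at $c=-2$}\label{se:resonances}

\subsection{Classes and their weights}
For an integer $s\ge0$, put $P_s=-s/2$.

\begin{defn*}
An \emph{$s$-pair} is a set $\{x,s-x\}$ of two distinct elements of $\Z+\frac12$. For a given partition, it is \emph{full} if both positions are occupied and \emph{vacant} if both are empty. The \emph{$s$-weight} of the partition is the number of its full $s$-pairs. Two partitions $\lambda,\mu$ lie in the same \emph{$s$-class} if $p_{2k-1}(\lambda;P_s)=p_{2k-1}(\mu;P_s)$ for all $k\ge1$.
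\end{defn*}

Each partition has finitely many full and finitely many vacant $s$-pairs. Partitions in one class have the same size, since $p_1(\lambda;P)=|\lambda|$.

\begin{lemma}\label{le:classes}
\begin{enumerate}
\item If $2P\notin\Z$, the numbers $p_{2k-1}(\lambda;P)$, $k\ge1$, determine $\lambda$.
\item Two partitions lie in the same $s$-class if and only if one is obtained from the other by emptying some full $s$-pairs and filling the same number of vacant ones.
\end{enumerate}
In particular, the $s$-weight is constant on each $s$-class, and a class of weight zero consists of one partition.
\end{lemma}

\begin{proof}
Let $d(x)$ be the difference of the indicator functions of the occupied positions of $\lambda$ and $\mu$. It has finite support and $\sum_xd(x)=0$. By the Vandermonde determinant, the sums $\sum_xd(x)(x+P)^{2k-1}$ all vanish if and only if $d(x)=d(-2P-x)$ for all $x$, where $d$ is extended by zero to $\C$. If $2P\notin\Z$, this forces $d=0$.

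If $P=P_s$, the condition says that $d$ is constant on each $s$-pair. Then $d(s/2)$ is even, since $\sum_xd(x)=0$, and therefore $d(s/2)=0$. This gives (2).
\end{proof}

\subsection{Moving the top pair}
For a partition $\lambda$ of $N\ge2$, put
\[
\sigma(\lambda)=x_1+x_2=\lambda_1+\lambda_2-2\in\{0,1,\ldots,N-2\}.
\]
Any other two occupied positions have a smaller sum. Hence $\lambda$ has $s$-weight zero for $s>\sigma(\lambda)$ and $s$-weight one for $s=\sigma(\lambda)$.

\begin{example}\label{ex:two-row}
Let $\mathbb T_N\subseteq\Y_N$ be the set of partitions with at most two rows. These are the partitions with $\sigma(\lambda)=N-2$. They share the positions $x_3=-\frac52,\ x_4=-\frac72,\ldots$, and they form one $(N-2)$-class of weight one. All the other partitions of size at most $N$ have $(N-2)$-weight zero.
\end{example}

\begin{lemma}\label{le:up}
Let $\lambda\in\Y_N$ and $s=\sigma(\lambda)\le N-3$. Then the $s$-class of $\lambda$ contains a partition $\mu$ with $\sigma(\mu)>s$.
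\end{lemma}

\begin{proof}
Since $\lambda_3\ge1$, there is an empty position $x<x_3$. The position $s-x>x_1$ is also empty. Replace the pair $\{x_1,x_2\}$ by $\{s-x,x\}$. The resulting partition has $\sigma(\mu)=(s-x)+x_3>s$.
\end{proof}

\begin{lemma}\label{le:fixed}
For $0\le s\le N-3$, there is a partition $\nu\in\Y_N$ of $s$-weight zero with $\sigma(\nu)>s$.
\end{lemma}

\begin{proof}
Every $s$-pair contains a positive position, since $s\ge0$.

\textbf{Case 1:} $N-s=2b+1$ with $b\ge1$. Take $\nu=(s+b+1,1^b)$, so that $\sigma(\nu)=s+b$. The only positive occupied position is $s+b+\frac12$. Its partner $-b-\frac12$ is empty.

\textbf{Case 2:} $N-s=2b+2$ with $b\ge1$. Take $\nu=(s+b+1,2,1^{b-1})$, so that $\sigma(\nu)=s+b+1$. The positive occupied positions are $s+b+\frac12$ and $\frac12$, and the negative empty positions are $-\frac12$ and $-b-\frac12$. So the partner of $s+b+\frac12$ is empty. The partner $s-\frac12$ of $\frac12$ is empty if $s\neq1$, and for $s=1$ the position $\frac12$ belongs to no $s$-pair.
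\end{proof}

\section{Local monodromy}\label{se:local}

\subsection{The monodromy group and its local subgroups}\label{ss:groups}
Fix $M\ge2$ and put $V=\cF_2\oplus\cdots\oplus\cF_M$. By Lemma~\ref{le:classes}, for every sufficiently large $k_0$ the functions $p_1,p_3,\ldots,p_{2k_0-1}$ have the following two properties on partitions of size at most $M$. They separate all partitions when $P$ lies outside a finite set $Z$. They separate the $s$-classes when $P=P_s$, for $0\le s\le M-2$. Fix such a $k_0\ge2$.

Call $(P,\kappa)$ \emph{regular} if the joint spectrum of $\widehat I_1,\ldots,\widehat I_{k_0}$ on $V$ is simple. For each small $\kappa$, all but finitely many $P$ are regular, and the common eigenlines form a covering of the set of regular $P$. At $\kappa=0$ the eigenlines are the coordinate lines $\C|\lambda\rangle$.

For $0\le s\le M-2$, choose a linear combination of the $\widehat I_k$ whose eigenvalues at $(P_s,0)$ separate the $s$-classes. Its Riesz projectors give a holomorphic decomposition
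\begin{equation}\label{eq:riesz}
V=\bigoplus_{B}V_B(P,\kappa)
\end{equation}
for small $\kappa$ and for $P$ in a small closed disc $D_s$ centered at $P_s$. Here $B$ runs over the $s$-classes. Each summand is invariant under all the $\widehat I_k$, and $V_B(P,0)$ is spanned by the $|\lambda\rangle$ with $\lambda\in B$.

Choose a base point $P_*\notin Z$, and for each $s$ a path in $\C\setminus Z$ from $P_*$ to a point of $D_s$. For small $\kappa$ these paths consist of regular points, and we label the eigenlines along them by partitions, by continuity in $\kappa$. For a fixed small $\kappa\ne0$, the monodromy of the eigenlines in the variable $P$ is therefore a subgroup
\[
G\subseteq\prod_{N=2}^M\Sym(\Y_N).
\]
Let $G_s\subseteq G$ be the subgroup defined by the loops that follow the chosen path, move inside $D_s$, and return along the path. By \eqref{eq:riesz}, the group $G_s$ preserves every $s$-class. In particular, it fixes every partition of $s$-weight zero.

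\subsection{Classes of weight one}
Let $B\subseteq\Y_N$ be an $s$-class of weight one. Emptying the full pair of any member of $B$ gives the same set of occupied positions; denote the corresponding wedge by $\Omega$. Up to sign, the basis vectors indexed by $B$ are
\[
b_u=e_{s/2+u}\wedge e_{s/2-u}\wedge\Omega,\qquad u\in U_B,
\]
where $U_B$ is the finite set of $u>0$ such that $\{s/2+u,s/2-u\}$ is a vacant pair of $\Omega$. Define
\[
R_B(z)=\sum_{u\in U_B}\frac{u^2}{z-u^2}.
\]
This is a rational function of degree $|B|$.

\begin{prop}\label{pr:local}
For all sufficiently small $\kappa\ne0$, the image of $G_s$ in $\Sym(B)$ contains a subgroup that is isomorphic, as a permutation group, to the monodromy group of the covering $R_B:\mathbb P^1\to\mathbb P^1$. In particular, $G_s$ is transitive on $B$.
\end{prop}

\begin{proof}
Let $D=\diag(u^2)_{u\in U_B}$, and let $Q$ be the rank one matrix $(uv)_{u,v\in U_B}$. We write $\equiv$ for equality of matrices modulo scalar matrices, and for equality of functions on $B$ modulo constants. We first compute the compressions of $\partial_PH(P_s,0)$ and of $K$ to the span of the $b_u$.

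At $P=P_s$, the partition corresponding to $b_u$ has $p_2\equiv2u^2$ and $p_3\equiv0$. Since $\partial_Pp_3=3p_2$, Lemma~\ref{le:H}(1) gives
\[
\partial_PH(P_s,0)\equiv6aD .
\]
By \eqref{eq:p123}, we also have $\sum_b\operatorname{ct}(b)\equiv u^2$ and $\sum_b\operatorname{ct}(b)^2\equiv s\,u^2$. So the diagonal part of $K$ is $\equiv sD$, by Lemma~\ref{le:H}(2).

Now let $u\ne v$. There are two ways for $K$ to turn $b_u$ into a multiple of $b_v$. It can move the particles from $s/2\pm u$ to $s/2\pm v$, through the term with $n=|u-v|$. It can also move them to $s/2\mp v$, through the term with $n=u+v$; this reverses the order of the first two factors of the wedge. The matrix entry is thus $(u-v)^2-(u+v)^2=-4uv$. Altogether, the compression of $K$ is
\[
\equiv(s+4)D-4Q .
\]

Use the Riesz projector to identify $V_B(P,\kappa)$ with $V_B(P_s,0)$ near $(P_s,0)$. The restriction of $H$ becomes a holomorphic matrix $H_B(P,\kappa)$ whose value at $(P_s,0)$ is a scalar $h$. Its first derivatives there are the two compressions just computed. Put $P=P_s+\kappa t$ and $w=6at+s+4$. As $\kappa\to0$,
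\[
\frac{H_B(P_s+\kappa t,\kappa)-h}{\kappa}\longrightarrow wD-4Q+(\text{a scalar, affine in }w),
\]
uniformly for $w$ in compact sets. Since $Q$ has rank one,
\[
\det\bigl(wz-(wD-4Q)\bigr)=w^{|B|-1}\bigl(w+4R_B(z)\bigr)\prod_{u\in U_B}(z-u^2).
\]
For $w\ne0$, the eigenvalues of $wD-4Q$ are therefore the numbers $wz$ with $R_B(z)=-w/4$. Their monodromy group is that of $R_B$.

Choose finitely many loops in the $w$-plane that generate this group and along which the limit matrix has simple spectrum. For small $\kappa\ne0$, the corresponding loops in the $P$-plane lie in $D_s$. The matrix $H_B$ has simple spectrum along them, and its eigenvalues undergo the same permutations. Its eigenlines are common eigenlines of the $\widehat I_k$. After a small perturbation, the loops also avoid the finitely many non-regular points. This proves the first assertion. The second follows because $\mathbb P^1$ is connected.
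\end{proof}

There are finitely many classes to consider, so Proposition~\ref{pr:local} holds for all of them at once when $\kappa\ne0$ is small enough. We fix such a $\kappa$.

\subsection{A transposition}
For the class $B=\mathbb T_N$ of Example~\ref{ex:two-row}, the partition $(\lambda_1,\lambda_2)$ corresponds to $2u=\lambda_1-\lambda_2+1$. After rescaling $z$, the function $R_B$ becomes
\[
R(z)=\sum_{m\in\mathcal M}\frac{m^2}{z-m^2},\qquad
\mathcal M=\{m\mid 1\le m\le N+1,\ m\equiv N+1 \bmod 2\}.
\]

\begin{lemma}\label{le:transposition}
For every $N\ge2$, the monodromy group of $R$ contains a transposition.
\end{lemma}

\begin{proof}
For $N=2$ the function $R$ has degree $2$, so assume $N\ge3$. It is enough to find a simple critical point whose critical value is not shared by another critical point. The poles of $R$ and the point $\infty$ are not critical. So the critical points are the solutions of
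\begin{equation}\label{eq:crit}
\sum_{m\in\mathcal M}\frac{m^2}{(z-m^2)^2}=0 .
\end{equation}
Since $R\in\Q(z)$, we may study them in $\overline{\Q}_\ell$ for any prime $\ell$.

By Bertrand's postulate, there is an odd prime $\ell$ with $(N+1)/2<\ell\le N$. For distinct $m,m'\in\mathcal M$, the numbers $|m-m'|<2\ell$ and $m+m'<4\ell$ are even. Hence $m^2\equiv m'^2\pmod\ell$ if and only if $m+m'=2\ell$. We then say that $m$ and $m'$ form a \emph{couple}; neither of them is divisible by $\ell$. Distinct couples are disjoint. There is at least one couple, namely $\ell\pm1$ for odd $N$ and $\ell\pm2$ for even $N$.

Let $z$ be a critical point, and let $|\cdot|$ denote the $\ell$-adic absolute value.

\textbf{Case 1:} $|z-m^2|\ge1$ for all $m\in\mathcal M$. Then $|R(z)|\le1$.

\textbf{Case 2:} $|z-m^2|<1$ for some $m$ that belongs to no couple. All the other terms of \eqref{eq:crit} have absolute value at most $1$, so $|m^2/(z-m^2)^2|\le1$. It follows that $|m^2/(z-m^2)|<1$, and again $|R(z)|\le1$.

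\textbf{Case 3:} $|z-m^2|<1$ for a couple $\{m,m'\}$. Put $\delta=m^2-m'^2=2\ell(m-m')$ and $z=m'^2+\delta t$. Equation \eqref{eq:crit} becomes
\begin{equation}\label{eq:couple}
m^2t^2+m'^2(t-1)^2+\delta^2t^2(t-1)^2\,\theta(z)=0,
\end{equation}
where $\theta$ is the sum of the remaining terms of \eqref{eq:crit}. It is analytic and bounded by $1$ on the disc $|z-m^2|<1$.

If $|t|>1$, the first two terms of \eqref{eq:couple} add up to a number of absolute value $|t|^2$. The third is smaller, because $|\delta t|<1$. So $|t|\le1$. Modulo the maximal ideal, \eqref{eq:couple} reads $t^2+(t-1)^2=0$, with simple roots $t=(1\pm i)/2$, where $i^2=-1$. By Hensel's lemma, the disc contains exactly two critical points, and both are simple. Their critical values satisfy
\[
\ell R(z)\equiv\frac{m^2}{2(m-m')}\Bigl(\frac1{t-1}+\frac1t\Bigr)\equiv\mp\frac{i\,m}{2}
\]
modulo the maximal ideal.

These residues are nonzero. They are pairwise distinct as the couple and the sign vary, because different couples have different values of $m^2$ modulo $\ell$. Thus the critical values from Case~3 are pairwise distinct, and they differ from those of Cases~1 and~2, which are $\ell$-adic integers.
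\end{proof}

\begin{cor}\label{co:transposition}
For $2\le N\le M$, the group $G_{N-2}$ contains an element that acts as a transposition on $\Y_N$ and trivially on $\Y_2,\ldots,\Y_{N-1}$.
\end{cor}

\begin{proof}
Combine Example~\ref{ex:two-row}, Proposition~\ref{pr:local} and Lemma~\ref{le:transposition}.
\end{proof}

\section{Primitivity}\label{se:primitive}

We use only two properties of the groups $G_s$:
\begin{enumerate}
\item[(a)] $G_s$ fixes every partition of $s$-weight zero;
\item[(b)] $G_s$ is transitive on every $s$-class of weight one.
\end{enumerate}
A block of imprimitivity that contains a fixed point of $G_s$ is invariant under $G_s$. Lemma~\ref{le:fixed} supplies such fixed points, and Lemma~\ref{le:up} then forces the block to grow.

\begin{thm}\label{th:primitive}
For $2\le N\le M$, the action of $G$ on $\Y_N$ is transitive and primitive.
\end{thm}

\begin{proof}
By (b) and Lemma~\ref{le:up}, applied repeatedly, every orbit meets $\mathbb T_N$. The group $G_{N-2}$ is transitive on $\mathbb T_N$, so $G$ is transitive on $\Y_N$. For $N=2$ there is nothing more to prove.

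Let $N\ge3$, and let $\Gamma$ be a block of imprimitivity that contains $(N)$ and at least one more partition. We prove by descending induction on $s$ that $\Gamma$ contains all $\lambda\in\Y_N$ with $\sigma(\lambda)\ge s$.

\textbf{Base case:} $s=N-2$. Suppose first that $\Gamma\subseteq\mathbb T_N$. Then $\Gamma$ contains a partition $(\lambda_1,\lambda_2)$ with $\lambda_2\ge1$. For this partition $x_1+x_2=N-2$, and every other sum of two occupied positions is at most $x_1+x_3=\lambda_1-3\le N-4$. So its $(N-3)$-weight is zero, and $\Gamma$ is invariant under $G_{N-3}$.

On the other hand, $(N)$ has exactly one full $(N-3)$-pair, namely $\{N-\frac12,-\frac52\}$. Replacing it by $\{N-\frac52,-\frac12\}$ gives the partition $(N-2,1,1)$. By (b), this partition lies in $\Gamma$, which contradicts $\Gamma\subseteq\mathbb T_N$.

Hence $\Gamma$ contains a partition outside $\mathbb T_N$. That partition is fixed by $G_{N-2}$, so $\Gamma$ is invariant under $G_{N-2}$. Therefore $\Gamma\supseteq\mathbb T_N$.

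\textbf{Inductive step:} Let $0\le s\le N-3$, and assume that $\Gamma$ contains all partitions with $\sigma>s$. Then it contains the partition $\nu$ of Lemma~\ref{le:fixed}, so by (a) it is invariant under $G_s$. Let $\sigma(\lambda)=s$. The $s$-class of $\lambda$ has weight one, and it meets $\Gamma$ by Lemma~\ref{le:up}. By (b), we get $\lambda\in\Gamma$.

For $s=0$ we obtain $\Gamma=\Y_N$.
\end{proof}

\section{Proof of Theorems A and B}\label{se:thm-B}

\subsection{Monodromy of the eigenlines}

\begin{prop}\label{pr:full}
For all sufficiently small $\kappa\ne0$, we have $G=\prod_{N=2}^M\Sym(\Y_N)$.
\end{prop}

\begin{proof}
By Jordan's theorem, a finite primitive permutation group that contains a transposition is the full symmetric group \cite[Theorem~3.3A]{DM}. So $G$ maps onto each $\Sym(\Y_N)$, by Theorem~\ref{th:primitive} and Corollary~\ref{co:transposition}.

The $G$-conjugates of the element from Corollary~\ref{co:transposition} then induce all the transpositions of $\Y_N$, while acting trivially on the lower levels. By induction on $N$, the group $G$ maps onto $\Sym(\Y_2)\times\cdots\times\Sym(\Y_N)$.
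\end{proof}

\subsection{Passing to a single Hamiltonian}

\begin{prop}\label{pr:single}
Let $k\ge2$. For all $c\ne-2$ sufficiently close to $-2$, the polynomial $\chi_{k,2}\cdots\chi_{k,M}$ has distinct roots, and its Galois group over $\C(P)$ is $\prod_{N=2}^MS_{p(N)}$.
\end{prop}

\begin{proof}
Take $k_0\ge k$ in Section~\ref{ss:groups}. For small $\kappa\ne0$, the operators $I_{2k-1}$ and $\widehat I_k$ differ by a nonzero constant factor. Let $\varepsilon_\lambda$ be the germ at $P_*$ of the eigenvalue of $\widehat I_k$ on the eigenline labeled by $\lambda$. Analytic continuation preserves equality of germs. So the relation $\varepsilon_\lambda=\varepsilon_\mu$ is $G$-invariant. By Proposition~\ref{pr:full}, on each $\Y_N$ the germs are either all distinct or all equal.

The coefficient of $P^{2k-3}$ in $p_{2k-1}(\lambda;P)$ is $(2k-1)(2k-2)\sum_{b\in\lambda}\operatorname{ct}(b)$. It takes different values at $(N)$ and at $(1^N)$. Hence the germs on $\Y_N$ are not all equal at $\kappa=0$, nor for small $\kappa$. So they are all distinct.

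Germs from different levels are distinct as well, since their $G$-orbits have different sizes. Finally, the Galois group of a separable polynomial over $\C(P)$ is its monodromy group, which here is $G$.
\end{proof}

\subsection{Passing to general central charge}

\begin{proof}[Proof of Theorem B]
Put $W=\prod_{N=2}^M\Sym(\Y_N)$. Index the roots of $\chi_{k,N}$ as $\varepsilon_\lambda$, $\lambda\in\Y_N$, in any way. Introduce independent variables $t_\lambda$, and consider the Galois resolvent
\[
\Phi=\prod_{g\in W}\Bigl(x-\sum_\lambda t_\lambda\,\varepsilon_{g(\lambda)}\Bigr)\in\C(c)[P,t,x].
\]
Let $c$ be a value at which all the $\chi_{k,N}$ are defined. The specialization of $\Phi$ at $c$ is irreducible in $\C[P,t,x]$ if and only if $\chi_{k,2}\cdots\chi_{k,M}$ has distinct roots and Galois group $W$ over $\C(P)$.

Irreducibility over $\C$ is a constructible condition on the coefficients of a polynomial of bounded degree. So the set of $c$ for which $\Phi$ is irreducible is finite or cofinite. By Proposition~\ref{pr:single} it is infinite, and therefore it is cofinite. For these $c$, the Galois group over the subfield $\C(\Delta)\subset\C(P)$ contains $W$ and is contained in $W$.

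For $k=2$, formula \eqref{eq:I3} shows that $\Phi\in\Q[c,P,t,x]$. The finite exceptional set is then invariant under all automorphisms of $\C$, so it consists of algebraic numbers.
\end{proof}

Theorem~A follows by taking $k=2$ and $M=N$.

\section{Simplicity and independence of the eigenvalues}\label{se:thm-C}

\begin{proof}[Proof of Theorem C]
The number $c$ is transcendental, so it is not exceptional in Theorem~B for $k=2$ and any $M$. The field $F=\Q(c,\Delta)$ is isomorphic over $\Q(c)$ to a rational function field in one variable. The Galois group of $\chi_{2,2}\cdots\chi_{2,M}$ can only grow when the field of constants is reduced from $\C$ to $\Q(c)$. So over $F$ this polynomial has distinct roots and Galois group $\prod_{N=2}^MS_{p(N)}$. This proves (1).

For $N\ge4$ we have $p(N)\ge5$. Thus $\chi_{2,N}$ is irreducible over $F$ with a non-solvable Galois group, which proves (2).

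For (3), let $\lambda\ne\mu$ be partitions of the same size. Choose $M$ large enough to include all the partitions involved. There is an automorphism over $F$ that exchanges $E_\lambda$ and $E_\mu$ and fixes all the other eigenvalues of levels at most $M$. Applying it to the given sum, we get $(a_\lambda-a_\mu)(E_\lambda-E_\mu)=0$. Hence $a_\lambda=a_\mu$.
\end{proof}

\begin{cor}
Under the assumptions of Theorem~C, the spectrum of $I_3$ on each level has no resonances of any order. That is, if
\[
E_{\lambda^{(1)}}+\cdots+E_{\lambda^{(r)}}=E_{\mu^{(1)}}+\cdots+E_{\mu^{(r)}}
\]
with all the partitions in $\Y_N$, then the $\mu^{(i)}$ are a rearrangement of the $\lambda^{(i)}$.
\end{cor}

\begin{proof}
The difference of the two sides has the form $\sum_{\lambda\in\Y_N}a_\lambda E_\lambda$ with $\sum_\lambda a_\lambda=0$. By Theorem~C(3), the $a_\lambda$ are all equal, so they vanish.
\end{proof}

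\section{Which central charges are exceptional?}\label{se:further}

Let $\mathcal E_N$ be the finite set of values of $c$ for which the conclusion of Theorem~A fails. The formula in the Introduction shows that $\mathcal E_2$ is empty.

\begin{example}
We have $-2\in\mathcal E_N$ for all $N\ge3$. Indeed, at $c=-2$ the eigenvalues of $I_3$ lie in $\C(P)$ by Lemma~\ref{le:H}. This field is a quadratic extension of $\C(\Delta)$, while $p(N)\ge3$.
\end{example}

The neighborhood of $c=-2$ used in the proof depends on $N$. So the proof does not show that the union of the sets $\mathcal E_N$ is finite. In particular, we leave open whether the conclusion of Theorem~A holds at all levels for a given rational $c\ne-2$.

\medskip

\noindent\textbf{Remark.} By Lemma~\ref{le:H} and \eqref{eq:p123}, the operator $H$ on $\cF_N$ is an affine function of $(P,\kappa)$ modulo scalars. Its limit as $P$ and $\kappa$ tend to infinity proportionally is the pencil spanned by $K$ and by the diagonal operator with entries $\sum_{b\in\lambda}\operatorname{ct}(b)$. This pencil comes from the quantization of KdV with respect to its first Poisson bracket, whose spectral problem is studied by Ruzza and Yang \cite{RY}. Our results do not determine the Galois group of this limit.

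\begin{thebibliography}{MNRT19}

\bibitem[BLZ96]{BLZ1} V.~Bazhanov, S.~Lukyanov and A.~Zamolodchikov, \emph{Integrable structure of conformal field theory, quantum KdV theory and thermodynamic Bethe ansatz}, Comm. Math. Phys. \textbf{177} (1996).

\bibitem[BLZ03]{BLZ2} V.~Bazhanov, S.~Lukyanov and A.~Zamolodchikov, \emph{Higher-level eigenvalues of $Q$-operators and Schr\"odinger equation}, Adv. Theor. Math. Phys. \textbf{7} (2003).

\bibitem[BW69]{BW} C.~Bender and T.~T.~Wu, \emph{Anharmonic oscillator}, Phys. Rev. \textbf{184} (1969).

\bibitem[CM21]{CM} R.~Conti and D.~Masoero, \emph{Counting monster potentials}, J. High Energy Phys. (2021).

\bibitem[DMS92]{DMS} P.~Di Francesco, P.~Mathieu and D.~S\'en\'echal, \emph{Integrability of the quantum KdV equation at $c=-2$}, Modern Phys. Lett. A \textbf{7} (1992).

\bibitem[DM96]{DM} J.~Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

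\bibitem[DT96]{DT} P.~Dorey and R.~Tateo, \emph{Excited states by analytic continuation of TBA equations}, Nuclear Phys. B \textbf{482} (1996).

\bibitem[DKPS22]{DKPS} A.~Dymarsky, A.~Kakkar, K.~Pavlenko and S.~Sugishita, \emph{Spectrum of quantum KdV hierarchy in the semiclassical limit}, J. High Energy Phys. (2022).

\bibitem[EY89]{EY} T.~Eguchi and S.-K.~Yang, \emph{Deformations of conformal field theories and soliton equations}, Phys. Lett. B \textbf{224} (1989).

\bibitem[EG09]{EG} A.~Eremenko and A.~Gabrielov, \emph{Analytic continuation of eigenvalues of a quartic oscillator}, Comm. Math. Phys. \textbf{287} (2009).

\bibitem[FF96]{FF} B.~Feigin and E.~Frenkel, \emph{Integrals of motion and quantum groups}, in: Integrable systems and quantum groups, Lecture Notes in Math. 1620, Springer, 1996.

\bibitem[KR87]{KR} V.~Kac and A.~Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

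\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MNRT19]{MNRT} A.~Maloney, G.~S.~Ng, S.~Ross and I.~Tsiares, \emph{Generalized Gibbs ensemble and the statistics of KdV charges in 2D CFT}, J. High Energy Phys. (2019).

\bibitem[Ric63]{Ri} R.~W.~Richardson, \emph{A restricted class of exact eigenstates of the pairing-force Hamiltonian}, Phys. Lett. \textbf{3} (1963).

\bibitem[RY21]{RY} G.~Ruzza and D.~Yang, \emph{On the spectral problem of the quantum KdV hierarchy}, J. Phys. A \textbf{54} (2021).

\bibitem[SY88]{SY} R.~Sasaki and I.~Yamanaka, \emph{Virasoro algebra, vertex operators, quantum sine-Gordon and solvable quantum field theories}, Adv. Stud. Pure Math. \textbf{16} (1988).

\end{thebibliography}

\end{document}
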